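\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathscr{G}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\arraystretch}{1.4}

\begin{document}
\title[Decomposing Gauge Groups over Real Surfaces]{A Short Proof of the Homotopy Decompositions of Gauge Groups over Real Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of West's homotopy decompositions of the gauge groups of Real and Quaternionic bundles over Real surfaces. One explicit homeomorphism reduces the problem to surfaces of genus at most one, and one fibration deals with those. No classifying spaces are used. In the Real case, the splitting of $O(n)$ off the gauge group, previously obtained at certain primes, is shown to hold integrally.
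\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Gauge groups over a Riemann surface with an antiholomorphic involution control much of the topology of the moduli spaces of Real and Quaternionic bundles. Biswas, Huisman and Hurtubise \cite{BHH} classified these bundles and studied the first homotopy groups of their gauge groups, and the mod $2$ cohomology of the classifying spaces was studied in \cite{Baird} and \cite{LS}. Following Theriault's work \cite{Theriault} on surfaces without involution, West \cite{West} decomposed the gauge groups as products. His result consists of five theorems for Real bundles and five for Quaternionic bundles, and we know of no other proof of them. Here we prove all ten by a shorter route.

West works with the classifying space of the gauge group, which is one component of a space of equivariant maps into $BU(n)$. He must therefore compare components and carry each splitting through diagrams of fibrations. His localised results further use normal forms for unitary matrices, the mod $p$ decomposition of $U(p)$, and Theriault's calculation of a boundary map. We avoid these steps by staying inside the gauge group, where three observations do the work.
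\begin{enumerate}
\item The group of gauge transformations that are the identity over a closed set depends only on the bundle away from that set, where it is usually trivial.
\item A retraction onto a pair of edges then splits the gauge group by an explicit formula, which is the same in the pointed and unpointed cases.
\item The obstruction to splitting off $O(n)$ factors through the nullhomotopic inclusion $S^{n-1}\subset S^{2n-1}$.
\end{enumerate}
Apart from textbook topology we quote two results, both also used in \cite{West}. One is the classification of the bundles. The other, needed only at odd primes, is a theorem of Harris on the classical groups.

The rest of this section contains the definitions and statements. Section~\ref{proofs} contains the proofs, and Section~\ref{tables} records some resulting homotopy groups.

\subsection*{Attributions}
Our cell structures are variants of those in \cite{BHH}, and the last two retractions in Section~\ref{integral} are versions of maps used in \cite{West}. Tensoring with a line bundle in odd rank is also taken from \cite{West}, where it is credited to Baird and the referee. Cutting a Real gauge group along a graph appears in \cite{BHH,Baird}. The description of a boundary map as a commutator is classical \cite{Lang,Wockel}, and factoring such commutators through homogeneous spaces goes back at least to Bott \cite{Bott}. The bound on the order in Section~\ref{quat} is known; see \cite{Theriault} and \cite[Section~3]{KKT}. The proof of Lemma~\ref{puncture} is the familiar argument for sections vanishing at infinity.

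\subsection{Definitions}\label{defs}

A \textit{Real surface} is a compact connected Riemann surface $X$ with an antiholomorphic involution $\sigma$. Its \textit{type} $(g,r,a)$ records the genus $g$, the number $r$ of fixed circles, and whether $X/\sigma$ is orientable ($a=0$) or not ($a=1$). Throughout, we put
\[ m=g-r+1-a. \]

We use Hermitian vector bundles in place of their unitary frame bundles. Such a bundle $E$ over a $\Z_2$-space is \textit{Real} if it is given a fibrewise antiunitary lift $\tilde\sigma$ of the involution with $\tilde\sigma^2=1$, and \textit{Quaternionic} if instead $\tilde\sigma^2=-1$. Real bundles will have rank $n$ and Quaternionic bundles rank $2n$. Let $c$ be the degree of $E\to X$. In the Real case, let $w_i\in\Z_2$ be the first Stiefel--Whitney class of $E^{\tilde\sigma}$ on the $i$-th fixed circle, and let $w=(w_1,\dots,w_r)$.

\begin{prop}[{\cite[Section 4]{BHH}}]\label{class}
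Real bundles of rank $n$ over $X$ are classified by $(c,w)$, and the values that occur are those with $c\equiv\sum w_i \pmod 2$. Quaternionic bundles of rank $2n$ are classified by $c$, and the values that occur are the even integers.
\end{prop}

We call $(c,w)$, or $c$, the \textit{class} of the bundle. Mark a point $x_i$ on the $i$-th fixed circle for $1\le i\le r$. If $a=1$, also mark a non-fixed point $x_{r+1}$.

\begin{definition}
The \textit{gauge group} $\g(E)$ is the group of unitary automorphisms of $E$ that cover the identity and commute with $\tilde\sigma$, with the uniform topology. The \textit{pointed gauge group} $\g^*(E)$ is the subgroup acting trivially over $x_1$. The \textit{$(r+a)$-pointed gauge group} $\g^{*(r+a)}(E)$ is the subgroup acting trivially over every marked point.
\end{definition}

We also write $\g((g,r,a);c,w)$ for $\g(E)$, and similarly for the subgroups. For groups or loop spaces, $H\simeq_p H'$ means that the identity components have homotopy equivalent $p$-localisations and that $\pi_0H\otimes\Z_{(p)}\cong\pi_0H'\otimes\Z_{(p)}$. The groups of components are abelian whenever we use this notation; see also Remark~\ref{components}.

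\subsection{Main Results for Real Bundles}

We begin with the dependence on the class. The following strengthens \cite[Propositions 1.7 and 1.8]{West} from homotopy equivalences to isomorphisms, a possibility raised in that paper.

\begin{prop}\label{indep}
Up to isomorphism of topological groups, $\g^{*(r+a)}(E)$ does not depend on the class of $E$, and $\g^*(E)$ depends on it only through $w_2,\dots,w_r$.
\end{prop}

When $r\le1$ we may therefore write $\g^*(g,r,a)$ for the pointed gauge group.

\begin{theorem}\label{thmA}
For $E$ of any class there are integral homotopy decompositions
\[
\begin{array}{|c||c|}\hline
\text{Type} & \g^{*(r+a)}(E)\\ \hline\hline
(g,0,1) & \g^*(0,0,1)\times(\Omega U(n))^g\\ \hline
(g,r,0) & \Omega^2(U(n)/O(n))\times(\Omega U(n))^g\times(\Omega O(n))^{r-1}\\ \hline
(g,r,1),\ r\ge1 & \g^*(1,1,1)\times(\Omega U(n))^g\times(\Omega O(n))^{r-1}\\ \hline
\end{array}
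\]
\end{theorem}

The pointed and unpointed groups can be treated together.

\begin{theorem}\label{thmB}
The following hold integrally, both as written and with $\g^*$ in place of $\g$.
\begin{enumerate}
\item If $r=0$ and $\ell=\lfloor g/2\rfloor$, then
\[\g(E)\simeq\g((g-2\ell,0,1);c)\times(\Omega U(n))^{2\ell}.\]
\item If $r\ge1$, then
\[\g(E)\simeq\g((r-1+a,r,a);c,w)\times(\Omega U(n))^m.\]
\item If $r\ge1$, and either $n$ is odd or $w_2=\dots=w_r=0$, then
\[\g(E)\simeq\g\big((a,1,a);c,\textstyle\sum w_i\big)\times(\Omega U(n))^m\times\big(\Omega O(n)\times\Omega(U(n)/O(n))\big)^{r-1}.\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmC}
If $r\ge1$ and $E$ has class $(c,0,\dots,0)$, then $\g(E)$ is homeomorphic to $O(n)\times\g^*(E)$.
\end{theorem}

The groups of low genus decompose further at odd primes.

\begin{theorem}\label{thmD}
Let $n$ be odd and let $p$ be an odd prime. Then there are $p$-local homotopy decompositions
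\[
\begin{array}{|c||c|}\hline
\text{Group} & \text{Decomposition}\\ \hline\hline
\g^*(0,0,1) & \Omega^2(U(n)/O(n))\times\Omega(U(n)/O(n))\\ \hline
\g^*(1,0,1) & \Omega^2(U(n)/O(n))\times\Omega(U(n)/O(n))\times\Omega U(n)\\ \hline
\g^*(1,1,1) & \Omega^2(U(n)/O(n))\times\Omega(U(n)/O(n))\times\Omega O(n)\\ \hline
\g((0,0,1);c) & \Omega^2(U(n)/O(n))\times SO(n)\\ \hline
\g((1,0,1);c) & \Omega^2(U(n)/O(n))\times SO(n)\times\Omega U(n)\\ \hline
\end{array}
\]
\end{theorem}

We compare these statements with \cite{West}, using the numbering of its arXiv version. Theorems~\ref{thmA} and~\ref{thmB} give its Theorems 1.11, 1.12 and 1.14. Some rows there have a factor of type $(1,0,1)$, $(2,1,1)$ or $(r+1,r,1)$, and these follow by applying our statements to both sides. Theorems~\ref{thmC} and~\ref{thmD} give its Theorems 1.13 and 1.15, because $U(n)/O(n)$ and its double cover $U(n)/SO(n)$ have the same double loop space. The hypothesis ``$p\nmid n$ or $p=n$'' of Theorem 1.15 is not needed.

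\subsection{Main Results for Quaternionic Bundles}

\begin{theorem}\label{thmQ}
Let $E$ be Quaternionic of rank $2n$ and of any class. In the statements above, replace $U(n)$ by $U(2n)$, replace $O(n)$ and $SO(n)$ by $Sp(n)$, and omit all mention of $w$ and of the parity of $n$. Then:
\begin{enumerate}
\item Proposition~\ref{indep} and Theorems~\ref{thmA} and~\ref{thmB} hold;
\item the first three rows of Theorem~\ref{thmD} hold at every odd prime;
\item if $p\nmid2n$, the last two rows of Theorem~\ref{thmD} hold, and $\g(E)\simeq_p Sp(n)\times\g^*(E)$ whenever $r\ge1$.
\end{enumerate}
\end{theorem}

This gives \cite[Theorems 1.18--1.22]{West}. We read the misprints $\Omega U(n)$ in Theorem 1.21 and $B\g_Q^*$ in Theorem 1.22(1) as $\Omega U(2n)$ and $\g_Q^*$.

\section{Proofs of Statements}\label{proofs}

Until Section~\ref{quat} all bundles are Real, but we choose notation that will serve for both cases. Let $G=U(n)$, let $\theta\colon G\to G$ be complex conjugation, and let $K=O(n)$ be its fixed group.

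Let $A$ be a closed invariant subset of a finite $\Z_2$-complex $Z$. For a bundle $E$ over $Z$, write $\g(E,A)$ for the group of gauge transformations that are the identity over $A$. For the trivial bundle this group is
\[ \M(Z,A)=\{f\colon Z\to G \mid f\sigma=\theta f,\ f|_A=1\}. \]
A bar denotes the image of a point or a cell under $\sigma$.

\subsection{Real Surfaces as $\Z_2$-complexes}

The quotient $X/\sigma$ is a surface with $r$ boundary circles and Euler characteristic $1-g$. We recover $X$ from its orientation double cover by identifying the two lifts of each boundary point. Lifting a standard polygon for $X/\sigma$ therefore presents $X$ as a $\Z_2$-graph $W$ with two discs $D$ and $\bar D$ attached. The disc $D$ is attached along the loop
\begin{equation}\label{word}
\omega=\prod_{j=1}^{\lfloor m/2\rfloor}\alpha_j\beta_j\alpha_j^{-1}\beta_j^{-1}\cdot\delta_1\prod_{i=2}^r\gamma_i\delta_i\gamma_i^{-1}\cdot
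\begin{cases}
1 & a=0,\\
\epsilon\bar\epsilon & a=1,\ m\text{ even},\\
\epsilon\eta\bar\epsilon\eta^{-1} & a=1,\ m\text{ odd},
\end{cases}
\end{equation}
and $\bar D$ is attached along its mirror image. The edges of $W$ are the letters of $\omega$ and their mirror images. The letters $\alpha_j,\beta_j,\eta$ number $m$ in all.
\begin{itemize}
\item If $r\ge1$, the vertices are $x_1,\dots,x_r$. The loop $\delta_i$ at $x_i$ is the $i$-th fixed circle, $\gamma_i$ runs from $x_1$ to $x_i$, and every other edge is a loop at $x_1$.
\item If $r=0$, there are no $\gamma_i$ or $\delta_i$, and the vertices are $x_1$ and $\bar x_1$. For even $g$ the edge $\epsilon$ runs from $x_1$ to $\bar x_1$, and for odd $g$ the edge $\eta$ does. Every other unbarred letter is a loop at $x_1$.
\end{itemize}

To \textit{delete} a letter $e\ne\delta_1,\epsilon$ is to collapse each component of $e\cup\bar e$ to a point. A disc with a proper boundary arc collapsed is still a disc. So the result is the complex whose word is obtained from $\omega$ by striking out $e^{\pm1}$.

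\subsection{Isomorphic Pointed Gauge Groups}

\begin{lemma}\label{puncture}
An isomorphism $\tau$ between $E$ and $E'$ over $Z\setminus A$ induces an isomorphism of topological groups $\g(E,A)\cong\g(E',A)$.
\end{lemma}

\begin{proof}
Send $\phi$ to the transformation $\phi'$ that equals $\tau\phi\tau^{-1}$ off $A$ and the identity over $A$. Since $\tau$ is unitary, $\|\phi'(z)-1\|=\|\phi(z)-1\|$ for all $z$. Hence $\phi'$ is continuous at the points of $A$, whether or not $\tau$ extends there. The homomorphism $\phi\mapsto\phi'$ preserves uniform distances, and $\tau^{-1}$ provides its inverse.
\end{proof}

\begin{lemma}\label{model}
Let $E$ be a bundle over $X$. Its restriction to $X\setminus\{x_1,\bar x_1\}$ depends only on $w_2,\dots,w_r$, and it becomes trivial when the points $x_i$ with $w_i\ne0$ are also removed.
\end{lemma}

\begin{proof}
Regard each $w_i$ as $0$ or $1$, and consider the invariant divisor
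\[
\Delta=\Big(c-\sum_{i\ge2}w_i\Big)x_1+\sum_{i\ge2}w_ix_i\quad(r\ge1),\qquad
\Delta=\frac c2\,(x_1+\bar x_1)\quad(r=0).
\]
The Real line bundle $\mathcal O(\Delta)$ has an invariant meromorphic section with divisor $\Delta$. Counting its zeros and poles, on $X$ and on each fixed circle, shows that $\mathcal O(\Delta)$ has class $(c,w)$. Thus $E\cong\mathcal O(\Delta)\oplus\C^{n-1}$ by Proposition~\ref{class}. Over an invariant open set, $\mathcal O(\Delta)$ depends only on the part of $\Delta$ in that set, which proves both claims.
\end{proof}

Proposition~\ref{indep} follows at once from these two lemmas.

\subsection{Integral Decompositions}\label{integral}

Let $B$ be an orbit of vertices in a finite $\Z_2$-complex $Z$. Let $Y\supset B$ be an invariant subcomplex, each component of which contains exactly one point of $B$. Let $q\colon Z\to Z'$ collapse each component of $Y$ to that point, let $E'$ be a bundle over $Z'$, and put $E=q^*E'$.

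\begin{lemma}\label{split}
Suppose that the quotient map $Y\to Y/B$ extends to an equivariant map $\rho\colon Z\to Y/B$, and that $E$ is trivial off $A=\rho^{-1}(*)$. Then there are homeomorphisms
\[ \g(E)\cong\g(E')\times\M(Y,B),\qquad \g(E,B)\cong\g(E',B)\times\M(Y,B). \]
\end{lemma}

\begin{proof}
We have $A\cap Y=B$. By Lemma~\ref{puncture}, a trivialisation off $A$ identifies the restriction map $\g(E,A)\to\g(E|_Y,B)$ with $\M(Z,A)\to\M(Y,B)$. Composition with $\rho$ is a section of the latter, so the former has a continuous section $\xi$.

The bundle $E|_Y$ is pulled back from $B$. So for $\phi\in\g(E)$, the restriction $\phi|_B$ extends to a transformation $\phi_0$ over $Y$ that is constant on each component. Put
\[ h(\phi)=\phi_0^{-1}\cdot\phi|_Y\in\g(E|_Y,B). \]
Then $\g(E')$ is the subgroup of $\g(E)$ on which $h=1$, and
\[ \phi\longmapsto\big(\phi\cdot\xi(h(\phi))^{-1},\,h(\phi)\big),\qquad (\psi,f)\longmapsto\psi\cdot\xi(f) \]
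are inverse homeomorphisms between $\g(E)$ and $\g(E')\times\g(E|_Y,B)$. Since $\xi(f)$ is the identity over $B$, they restrict to the pointed groups.
\end{proof}

We use the lemma to delete one letter $e$ at a time, taking $Y=e\cup\bar e$ and $B=\{x_1,\bar x_1\}$. There are three moves. In each, $\rho$ is the quotient map on $Y$ and sends every other edge to the basepoint, with the exceptions listed.
\[
\begin{array}{|c||l|c|c|}\hline
\text{Move}&\text{Letter }e&\text{Exception}&\M(Y,B)\simeq\\ \hline\hline
\mathrm{I}&\text{a loop at $x_1$ occurring as $e\cdots e^{-1}$}&\text{none}&\Omega G\\ \hline
\mathrm{II}&\gamma_i,\text{ running from $x_1$ to $x_i$}&\delta_i\mapsto x_i&\Omega(G/K)\\ \hline
\mathrm{III}&\delta_i\ (i\ge2),\text{ once $\gamma_i$ is deleted}&\delta_1\mapsto\delta_i^{-1}&\Omega K\\ \hline
\end{array}
\]
In every case $\rho$ sends the attaching word to $ee^{-1}$ or $e^{-1}e$. It therefore extends over $D$, and then over $\bar D$ by equivariance. For the last column, an element of $\M(Y,B)$ is determined by its values on $e$. In the three moves these form a loop in $G$, a path in $G$ from $1$ to $K$, and a loop in $K$. The space of such paths is the homotopy fibre of $K\to G$, which is $\Omega(G/K)$.

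Observe that $\rho^{-1}(*)$ contains every vertex, apart from $x_i$ in move II.

\begin{proof}[Proof of Theorem~\ref{thmA}]
If $r\ge1$ and $a=1$, slit $D$ along an arc $\gamma_{r+1}$ from $x_1$ to $x_{r+1}$, and slit $\bar D$ likewise. This appends $\gamma_{r+1}\gamma_{r+1}^{-1}$ to $\omega$. In all cases the vertex set $V$ now consists of the marked points and their mirror images. By Lemmas~\ref{puncture} and~\ref{model},
\[\g^{*(r+a)}(E)\cong\M(X,V)=\M(X/V,*).\]

Apply Lemma~\ref{split} to the trivial bundle over $X/V$, in which every letter is a loop. Delete all the $\alpha_j,\beta_j,\eta,\gamma_i$ by move I. Their number is $m=g$ if $r=0$, and $m+(r-1)+a=g$ otherwise. Then delete $\delta_2,\dots,\delta_r$ by move III. The word that remains is $\epsilon\bar\epsilon$, $\delta_1$ or $\delta_1\epsilon\bar\epsilon$, so the remaining factor is $\g^*(0,0,1)$, $\g^*(0,1,0)$ or $\g^*(1,1,1)$.

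Finally, $\g^*(0,1,0)$ is the space of pointed maps $(D,\partial D)\to(G,K)$. This is the homotopy fibre of $\Omega K\to\Omega G$, which is $\Omega^2(G/K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
In (3), if $n$ is odd, first tensor $E$ with a Real line bundle of class $(0,\sum_{i\ge2}w_i,w_2,\dots,w_r)$. This changes neither $\g$ nor $\g^*$, and the new class is $(c,\sum w_i,0,\dots,0)$. So in (3) we may assume $w_2=\dots=w_r=0$.

For (1), delete the $\alpha_j$ and $\beta_j$ by move I. For (2), also delete $\eta$, if it is present, by move I. For (3), go on to delete $\gamma_i$ and $\delta_i$ for $2\le i\le r$ by moves II and III. In each case the final word is (\ref{word}) for the surface $X'$ named in the statement, and the moves produce the stated factors.

It remains to check the hypotheses on the bundle in Lemma~\ref{split}. The total collapse $X\to X'$ has degree one, and it is a homeomorphism on each surviving fixed circle. Since $w_i=0$ on the deleted circles, Proposition~\ref{class} shows that $E$ is the pullback of the bundle $E'$ over $X'$ named in the statement. Equip each intermediate complex with the pullback of $E'$. At each step the complement of $\rho^{-1}(*)$ is untouched by the earlier collapses, so it is an open subset of $X$. This subset misses $x_1$, $\bar x_1$ and every $x_i$ with $w_i\ne0$. The bundle is trivial over it by Lemma~\ref{model}.
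\end{proof}

\subsection{Analysing the Boundary Map}\label{boundary}

Let $\lambda\in\Omega G$. Take trivial bundles over $W$ and $D\amalg\bar D$, and glue them by $\lambda$ along $\partial D$ and by $\theta\lambda$ along $\partial\bar D$. The result has $w=0$. Since $\sigma$ reverses orientation and $\theta$ conjugates determinants, the two discs contribute equally to its degree. With a suitable sign convention this degree is $2d$, where $d$ is the degree of $\det\lambda$. By Proposition~\ref{class}, every bundle $E$ with $w=0$ arises in this way from
\[\lambda(z)=\operatorname{diag}(z^d,1,\dots,1).\]

Put $\W=\M(W,\emptyset)$. A gauge transformation of $E$ is a pair $(f,h)$, where $f\in\W$ and $h\colon D\to G$ has boundary values $\lambda\cdot(f\circ\omega)\cdot\lambda^{-1}$. Replacing $h$ by the pointed map $h\cdot f(x_1)^{-1}$ identifies $\g(E)$ with the homotopy fibre of the map $\Phi$ in
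\begin{equation}\label{fib}
\Omega^2G\longrightarrow\g(E)\longrightarrow\W\overset{\Phi}{\longrightarrow}\Omega G,\qquad
\Phi(f)=\lambda\cdot(f\circ\omega)\cdot\lambda^{-1}\cdot f(x_1)^{-1}.
\end{equation}
In particular, a map into $\W$ lifts to $\g(E)$ if its composite with $\Phi$ is nullhomotopic.

The same sequence holds for $\g^*(E)$ and $\W^*=\{f\in\W\mid f(x_1)=1\}$. The pointwise product on $\Omega G$ is homotopy commutative, and it is homotopic to concatenation. Hence
\begin{equation}\label{pointed}
\Phi|_{\W^*}\simeq(f\mapsto f\circ\omega),
\end{equation}
and this map can be read off from the word $\omega$. On the subgroup $K\subset\W$ of constant maps, $\Phi$ is the commutator
\[ \partial_\lambda\colon K\to\Omega G,\qquad \partial_\lambda(k)=\lambda k\lambda^{-1}k^{-1}. \]

\begin{lemma}\label{null}
The map $\partial_\lambda\colon O(n)\to\Omega U(n)$ is nullhomotopic.
\end{lemma}

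\begin{proof}
For a unit vector $v\in\C^n$, let $\lambda_v(z)$ act as $z^d$ on $\C v$ and as the identity on $v^\perp$. If $v_1$ is the first basis vector, then $k\lambda k^{-1}=\lambda_{kv_1}$, so $\partial_\lambda(k)=\lambda\lambda_{kv_1}^{-1}$. Because $kv_1$ is real,
\[ v(k,t)=(\cos t)\,kv_1+i(\sin t)\,v_1,\qquad 0\le t\le\pi/2, \]
is a unit vector. The maps $k\mapsto\lambda\lambda_{v(k,t)}^{-1}$ deform $\partial_\lambda$ to the constant map $\lambda\lambda_{iv_1}^{-1}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
By Lemma~\ref{null}, the inclusion $K\subset\W$ lifts to a map $\mu\colon K\to\g(E)$. Since $x_1$ is fixed, evaluation at $x_1$ is a homomorphism $\g(E)\to K$. It has kernel $\g^*(E)$ and section $\mu$. Thus $(k,\phi)\mapsto\mu(k)\phi$ is a homeomorphism $K\times\g^*(E)\to\g(E)$.
\end{proof}

\subsection{Non-integral Decompositions}\label{local}

Let $n$ and $p$ be odd. Write $\iota\colon K\to G$ for the inclusion, and define $s\colon G/K\to G$ by $s(PK)=P\theta(P)^{-1}$.

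\begin{theorem}[Harris \cite{Harris}]\label{harris}
Let $(G',K')$ be $(SU(n),SO(n))$ with $n$ odd, or $(SU(2n),Sp(n))$ with $n$ arbitrary. Let $\theta$ be the standard involution of $G'$ with fixed group $K'$. Then the self-map $PK'\mapsto P\theta(P)^{-1}K'$ of $G'/K'$ is a homotopy equivalence at every odd prime.
\end{theorem}

It follows that, for $i\ge1$,
\begin{equation}\label{eigen}
\iota_*+s_*\colon\pi_iK\oplus\pi_i(G/K)\longrightarrow\pi_iG\quad\text{is an isomorphism at }p.
\end{equation}
Indeed, for $i\ge2$ these are the homotopy groups of $K'$, $G'/K'$ and $G'$, whose exact sequence is split by Theorem~\ref{harris}. For $i=1$, the group $\pi_1K$ has order at most $2$, we have $\pi_1(G/K)\cong\Z$, and $\det s(PK)=(\det P)^2$.

Now $\theta\iota=\iota$, while $\theta s$ is the pointwise inverse of $s$. So the two summands in (\ref{eigen}) are the eigenspaces $\pi^+$ and $\pi^-$ of $\theta_*$ for the eigenvalues $1$ and $-1$. We also obtain $\Omega G\simeq_p\Omega K\times\Omega(G/K)$.

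\begin{proof}[Proof of Theorem~\ref{thmD}]
The second row follows from the first and Theorem~\ref{thmA}. For the other rows we use (\ref{fib}), taking $E$ trivial in the pointed cases by Proposition~\ref{indep}. We work with identity components localised at $p$, and return to $\pi_0$ at the end. In each case we will check that
\begin{enumerate}
\item[(i)] the image of $\Phi_*$ is $\pi^+$;
\item[(ii)] there are maps $t_j$ from spaces $T_j$ to the domain of $\Phi$, with each $\Phi t_j$ nullhomotopic, that induce an isomorphism $\bigoplus_j\pi_*T_j\to\ker\Phi_*$.
\end{enumerate}
This suffices. By (i), the gauge group $H$ in question fits into exact sequences
\[ 0\to\pi_{i+2}G/\pi^+\to\pi_iH\to\ker\Phi_*\to0. \]
By (\ref{eigen}), $\Omega^2s$ identifies $\pi_i\Omega^2(G/K)$ with the left-hand group. By (ii), each $t_j$ lifts to $H$. Multiplying $\Omega^2 s$ and these lifts in $H$ gives a map
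\[ \Omega^2(G/K)\times\prod_jT_j\longrightarrow H. \]
It is an isomorphism on homotopy groups, and hence an equivalence.

\smallskip
\noindent\textbf{Case: $(0,0,1)$, pointed.} Here $\omega=\epsilon\bar\epsilon$ and $\W^*=\Omega G$, and $\Phi$ is homotopic to $u\mapsto u\,\theta(u)$. So $\Phi_*=1+\theta_*$ has image $\pi^+$ and kernel $\pi^-$. Take $t_1=\Omega s$ on $\Omega(G/K)$. Then $\Phi t_1$ is nullhomotopic because $s\cdot\theta s=1$.

\smallskip
\noindent\textbf{Case: $(1,1,1)$, pointed.} Here $\omega=\delta_1\epsilon\bar\epsilon$ and $\W^*=\Omega K\times\Omega G$, and $\Phi$ is homotopic to $(k,u)\mapsto k\,u\,\theta(u)$. On $\pi^+\oplus\pi^+\oplus\pi^-$ it induces $(x,y,z)\mapsto x+2y$. Take $t_1=(1,\Omega s)$ on $\Omega(G/K)$ and $t_2(k)=(k^{-2},k)$ on $\Omega K$.

\smallskip
\noindent\textbf{Case: $(0,0,1)$, unpointed.} Restriction to $\epsilon$ identifies $\W$ with
\[ \LL=\{f\colon[0,1]\to G\mid f(1)=\theta f(0)\}. \]
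The fibration $\Omega G\to\LL\to G$ given by $f\mapsto f(0)$ is the pullback of the path fibration along $P\mapsto\theta(P)P^{-1}$. Its connecting map is therefore $\theta_*-1$, with kernel $\pi^+$ and image $\pi^-$. Hence the constants $K$ and the subgroup $\Omega K\subset\Omega G$ give
\begin{equation}\label{twisted}
\pi_*\LL=\pi_*K\oplus\pi_*\Omega K.
\end{equation}
On $K$ the map $\Phi$ is nullhomotopic by Lemma~\ref{null}. On $\Omega K$ it induces $2\iota_*$ by (\ref{pointed}). Take $t_1$ to be the inclusion of $K$.

\smallskip
\noindent\textbf{Case: $(1,0,1)$, unpointed.} Here $\omega=\epsilon\eta\bar\epsilon\eta^{-1}$. The maps that are constant on $\epsilon$ form a copy of $\LL$, the maps equal to $1$ on $\eta$ form a copy of $\Omega G$, and $\W$ is their semidirect product. By (\ref{twisted}),
\[ \pi_*\W=\pi_*K\oplus\pi_*\Omega K\oplus\pi_*\Omega G. \]
The map $\Phi$ is nullhomotopic on $K$ by Lemma~\ref{null}. It is nullhomotopic on $\Omega K$ by (\ref{pointed}), since $\eta$ cancels $\eta^{-1}$. On $\Omega G$ it is homotopic to $u\mapsto u\,\theta(u)$, as in the first case. Take the inclusions of $K$ and $\Omega K$ together with $\Omega s$. The product of their domains is $K\times\Omega K\times\Omega(G/K)\simeq_pK\times\Omega G$.

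\smallskip
\noindent\textbf{Components.} Integrally, $\pi_2G=0$, while $\iota_*$ and $1+\theta_*$ vanish on fundamental groups. So in all four cases $\Phi$ is trivial on $\pi_0$, and $\pi_0H$ is the group of components of $\W^*$ or $\W$. In the order above, these groups are
\[ \Z,\qquad \pi_1K\oplus\Z,\qquad \Z_2,\qquad \Z_2\oplus\Z. \]
Since $\pi_2(G/K)\cong\pi_1K$ has order at most $2$, they agree at $p$ with the groups of components of the stated products.
\end{proof}

\subsection{The Quaternionic Case}\label{quat}

Now let $G=U(2n)$ and $\theta(P)=J\bar PJ^{-1}$, where $J$ is the standard symplectic matrix, so that $K=Sp(n)$. The trivial bundle is $Z\times\C^{2n}$ with $\tilde\sigma(z,v)=(\sigma z,J\bar v)$, and its gauge groups are again the groups $\M(Z,A)$. We set every $w_i$ equal to $0$. Theorem~\ref{harris} covers this pair for all $n$, so only Lemmas~\ref{model} and~\ref{null} need replacing.

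\begin{proof}[Proof of Theorem~\ref{thmQ}]
Let $L=\mathcal O(\tfrac c2x_1)$. The bundle $L\oplus\sigma^*\bar L$ has degree $c$, and it has a Quaternionic structure that exchanges the summands with one change of sign. By Proposition~\ref{class},
\[E\cong L\oplus\sigma^*\bar L\oplus\C^{2n-2}.\]
The canonical section of $L$ and its image under $\tilde\sigma$ trivialise the first two summands off $\{x_1,\bar x_1\}$. So Lemma~\ref{model} holds. This proves (1) and (2), whose proofs did not use Lemma~\ref{null}.

For (3), let $p\nmid2n$. The homotopy class of $\partial_\lambda$ depends only on that of $\lambda$, and concatenation of loops satisfies $\partial_{\lambda*\lambda'}=\partial_\lambda*\partial_{\lambda'}$. The $2n$-fold multiple of $\lambda$ is homotopic to the central loop $z\mapsto z^dI$, whose commutator map is constant. So $2n$ times $\partial_\lambda$ is nullhomotopic. Multiplication by $2n$ is a $p$-local equivalence of the identity component of $\Omega G$, so $\partial_\lambda$ is nullhomotopic at $p$.

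This is all that the last two cases of Section~\ref{local} require of Lemma~\ref{null}. If $r\ge1$, it also gives a $p$-local homotopy section $\mu$ of the evaluation fibration $\g^*(E)\to\g(E)\to Sp(n)$. Then $(k,\phi)\mapsto\mu(k)\phi$ is a $p$-local equivalence on identity components. Finally, $Sp(n)$ is simply connected, so $\pi_0\g(E)=\pi_0\g^*(E)$. This group embeds in the abelian group $\pi_0\W^*$ because $\pi_2G=0$.
\end{proof}

\begin{remark}\label{components}
One may prefer to localise each component and leave the set of components unchanged, as in \cite{KKT}. The calculations of $\pi_0$ above show that our statements remain true with that convention, with one exception. The group $\g((0,0,1);c)$ has two components, whereas the corresponding product is connected in the Quaternionic case and in Real rank one. In those cases the statements of \cite{West} also require $\pi_0$ to be localised.
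\end{remark}

\section{A Table of Homotopy Groups}\label{tables}

Let $E$ be a Real bundle of class $(c,0,\dots,0)$ over a surface of type $(g,r,0)$. Theorems~\ref{thmA}, \ref{thmB} and~\ref{thmC} combine to give an integral decomposition in every rank:
\begin{multline*}
\g(E)\simeq O(n)\times\Omega^2(U(n)/O(n))\times(\Omega U(n))^{g-r+1}\\
\times\big(\Omega O(n)\times\Omega(U(n)/O(n))\big)^{r-1}.
\end{multline*}
For $1\le i<n-2$, Bott periodicity then yields the groups below. They match the entries for $a=0$ in \cite[Table 2]{West}, and none of them involves localisation.
\[
\begin{array}{|c||c|c|}\hline
i \bmod 8&\pi_i\g^{*r}(E)&\pi_i\g(E)\\ \hline\hline
0&\Z^g\times\Z_2^{r}&\Z^g\times\Z_2^{r+1}\\ \hline
1&\Z_2&\Z_2^{r+1}\\ \hline
2&\Z^{g+r-1}&\Z^g\times\Z_2^{r-1}\\ \hline
3&\Z&\Z^2\\ \hline
4&\Z^g&\Z^g\\ \hline
5&0&0\\ \hline
6&\Z^{g+r-1}&\Z^g\\ \hline
7&\Z\times\Z_2^{r-1}&\Z^2\times\Z_2^{r-1}\\ \hline
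\end{array}
\]

\end{document}
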